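\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering, headheight=14pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\vin}{v_{\rm in}}
\newcommand{\lap}{\lessapprox}

\title[A short construction of Onsager critical solutions]
{A short construction of Onsager critical solutions\\
of the forced Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

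\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bru\`e, Colombo,
Crippa, De~Lellis and Sorella that solutions of the forced $3d$
Navier--Stokes equations can dissipate anomalously while staying bounded in
$L^3_tC^{1/3-\varepsilon}_x$. The proof follows one Fourier mode through a
sequence of explicit shears, using only the energy estimate and the maximum
principle.
\end{abstract}

\maketitle

\section{Introduction}

An incompressible fluid on $\T^3=\R^3/\Z^3$, with viscosity $\nu>0$ and
driven by a force $F_\nu$ during the time interval $[0,T]$, obeys the
Navier--Stokes equations
\begin{equation}\tag{NS}\label{NS}
\partial_t v_\nu+v_\nu\cdot\nabla v_\nu+\nabla p_\nu=\nu\Delta v_\nu+F_\nu,
\qquad \diver v_\nu=0,\qquad v_\nu(0,\cdot)=\vin .
\end{equation}
The force may vary with $\nu$, but the datum $\vin$ is fixed. The formal
limit as $\nu\to0$ is the Euler system
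\begin{equation}\tag{E}\label{E}
\partial_t v_0+v_0\cdot\nabla v_0+\nabla p_0=F_0,
\qquad \diver v_0=0,\qquad v_0(0,\cdot)=\vin .
\end{equation}
One speaks of \emph{anomalous dissipation} when
\begin{equation}\label{e:AD}
\limsup_{\nu\downarrow0}\ \nu\int_0^T\!\!\int_{\T^3}|\nabla v_\nu|^2\,dx\,dt>0 .
\end{equation}

Bru\`e and De~Lellis \cite{BDL} found uniformly bounded smooth solutions
satisfying \eqref{e:AD}. Their forces are bounded in
$L^{1+\sigma}_tC^\sigma_x$ for some $\sigma>0$, a condition under which the
linear Stokes system has no anomalous dissipation. They asked how regular
such solutions can be, uniformly in $\nu$. The natural threshold is
Onsager's exponent $1/3$ \cite{Ons}, since the argument of Constantin, E and
Titi \cite{CET} excludes \eqref{e:AD} for families bounded in
$L^3_tC^\alpha_x$ with $\alpha>1/3$. Bru\`e, Colombo, Crippa, De~Lellis and
Sorella \cite[Theorem~A]{BCCDS} proved that every $\alpha<1/3$ can be
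reached. We give a simpler proof of their theorem, in the following form.

\begin{maintheorem}[Anomalous dissipation]\label{t:A}
Let $T=1$, $0<\alpha<1/3$ and $0<\sigma<(1-3\alpha)/2$. There are a nonzero
divergence-free datum $\vin\in C^\infty(\T^3;\R^3)$ of zero mean and
divergence-free forces $F_\nu\in C^\infty([0,1]\times\T^3;\R^3)$, $\nu>0$,
for which \eqref{NS} has a unique smooth solution $v_\nu$, and there is a
solution $(v_0,p_0,F_0)$ of \eqref{E}, such that:
\begin{itemize}
\item[(i)] $\{F_\nu\}_{\nu>0}$ is bounded in
$L^{1+\sigma}([0,1];C^\sigma(\T^3))$, and $F_\nu\to F_0$ in this space as
$\nu\to0$;
\item[(ii)] $\sup_{\nu\ge0}\big(\|v_\nu\|_{L^3([0,1];C^\alpha(\T^3))}
+\|v_\nu\|_{L^\infty([0,1]\times\T^3)}\big)<\infty$;
\item[(iii)] $2\nu\int_0^1\!\int_{\T^3}|\nabla v_\nu|^2\,dx\,dt
\ge\frac34\|\vin\|_{L^2}^2$ for every $\nu>0$, so that \eqref{e:AD} holds;
\item[(iv)] $v_\nu\to v_0$ in $L^2((0,1)\times\T^3)$ as $\nu\to0$.
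\end{itemize}
\end{maintheorem}

This contains \cite[Theorem~A]{BCCDS}, where the lower bound on the
dissipation is obtained along a sequence of viscosities.

The proof in \cite{BCCDS} imports its main step from Colombo, Crippa and
Sorella \cite[Sections~4, 7 and~8]{CCS}: the construction of a mixing flow,
the proof of anomalous dissipation for a passive scalar by stochastic
Lagrangian methods, and the regularity of that scalar. A second route to
Onsager critical regularity, indicated by Cheskidov \cite{Che} and developed
by Cheskidov and Peng \cite{CP}, rests on the quasi-self-similar mixers of
Alberti, Crippa and Mazzucato \cite{ACM}. For passive scalars there are also
the explicit alternating shears of \cite{DEIJ,EL,LLT}. Their analysis needs
either matching upper and lower bounds on Sobolev norms \cite{DEIJ,EL}, or
estimates on the Fourier mass that leaks out of a sequence of cones
\cite{LLT}. The proof below uses none of these results or tools. Their place
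is taken by a trigonometric identity and by the two short
Lemmas~\ref{l:grad} and~\ref{l:diss}.

\begin{remark}[Origin of the ingredients]
The closest earlier construction is that of Li \cite{Li}. There, shears with
a smoothed sawtooth profile carry one sinusoidal comparison function to the
next, by the identity \eqref{e:identity} below, and the $L^2$ errors are
summed. Li works in an annulus with frequencies that double, and the main
theorem of \cite{Li} gives \eqref{e:AD} with no uniform H\"older bound on the
solutions. The identity itself is known in signal processing as serrodyne
frequency translation \cite{Cum}, and Rowan \cite{Row} moves a scalar between
pure Fourier modes by other means. We take the $(2+\frac12)$-dimensional
ansatz from \cite{JY,BDL}, and the $\nu$-dependent truncation of the flow from
\cite{BDL,BCCDS}. Superexponential frequencies, pauses in which only
diffusion acts, and $\nu$-uniform gradient bounds for shears all occur in
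\cite{CCS}. Our contribution is the observation that, for plane waves of
frequency $2^{q^2}$, the sawtooth mechanism loses no power of the frequency
in any estimate. It therefore reaches the Onsager exponent, with a very short
proof.
\end{remark}

\subsection{Lack of selection and non-uniqueness}

The same flow also yields the other two theorems of \cite{BCCDS}, Theorems~B
and~C there, which we state together. For a bounded weak solution $v$ of
\eqref{E} put
\[
\mathcal E_v(t)=\|v(t)\|_{L^2}^2-2\int_0^t\!\!\int_{\T^3}F_0\cdot v\,dx\,ds ,
\]
and call $v$ \emph{admissible} if $\mathcal E_v(t)\le\|\vin\|_{L^2}^2$ for
a.e.\ $t$.

\begin{maintheorem}[Non-uniqueness and lack of selection]\label{t:B}
Let $T=2$ and $0<\alpha'<1$. There are a nonzero smooth divergence-free datum
$\vin$ of zero mean, smooth forces $F_\nu$ and a force $F_0$ with the
following properties. The unique smooth solutions of \eqref{NS} satisfy
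$|v_\nu|\le1$. As $\nu\to0$ they have two weak$^*$ limit points $v^{\rm cs}$
and $v^{\rm ds}$ in $L^\infty$, which are admissible solutions of \eqref{E}
and satisfy
\[
\mathcal E_{v^{\rm cs}}(t)=\|\vin\|_{L^2}^2\quad\text{for }t\ne1,
\qquad
\mathcal E_{v^{\rm ds}}(t)\le\tfrac14\|\vin\|_{L^2}^2\quad\text{for }t\in[1,2].
\]
In addition, either one of the following can be prescribed:
\begin{itemize}
\item[(a)] for some $\sigma>0$ the forces are bounded and converge to $F_0$
in $L^{1+\sigma}([0,2];C^\sigma(\T^3))$, and
$v^{\rm cs}\in L^1([0,2];C^{\alpha'}(\T^3))$;
\item[(b)] $F_\nu\to F_0$ in $C^{\alpha'}([0,2]\times\T^3)$.
\end{itemize}
\end{maintheorem}

Theorem~\ref{t:B} is proved in Section~\ref{s:B}, which is not needed for
Theorem~\ref{t:A}.

\section{Strategy of the proof}

Our solutions do not depend on $x_3$. At each time their horizontal part is a
shear flow, which we prescribe through the force. Their vertical component is
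then a passive scalar, and it is this component that dissipates.

Let $\{s\}=s-\lfloor s\rfloor$. For $k,m\in\Z^2$ we have
\begin{equation}\label{e:identity}
\cos\big(2\pi(k\cdot x+\{m\cdot x\})\big)=\cos\big(2\pi(k+m)\cdot x\big).
\end{equation}
If $b\cdot m=0$ and $b\cdot k=1$, this says that the shear
$x\mapsto x-\{m\cdot x\}\,b$ carries the mode $k$ exactly to the mode $k+m$.
At step $q$ we use such a shear to pass from frequency $\lambda_q$ to
frequency $\lambda_{q+1}$, after smoothing its jump at scale $q^{-4}$. The
smoothing causes an $L^2$ error of order $q^{-2}$, which is summable. Over
$q$ steps it also costs a factor $(Cq^4)^q$ in the gradient bound. For
$\lambda_q=2^{q^2}$, both this factor and $\lambda_{q+1}/\lambda_q$ grow more
slowly than every positive power of $\lambda_q$.

Step $q$ lasts about $\lambda_q^{-\beta}$, but the shear acts only for a time
$\lambda_q^{-\gamma}$. At viscosity $\nu$ we stop the cascade as soon as the
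heat equation can damp the current mode in the time that is left. The
exponents have to satisfy
\begin{equation}\label{e:exponents}
3\alpha<\beta<\gamma<1-2\sigma .
\end{equation}
The first inequality gives the bound in $L^3_tC^\alpha_x$, the second makes
diffusion negligible while a shear acts, and the third controls the force.

\section{Construction and main properties of the shear flows}\label{s:shears}

\subsection{Choice of the parameters}

Fix $0<\beta<\gamma<1$. For integers $q\ge1$ set
\[
\lambda_q=2^{q^2},\qquad t_q=1-\lambda_q^{-\beta},\qquad
\tau_q=\lambda_q^{-\gamma}.
\]
We write $A_q\lap B_q$ if for every $\eta>0$ there is a constant $C_\eta$,
independent of $q$ and $\nu$, such that $A_q\le C_\eta\lambda_q^\eta B_q$.
For every fixed $C$ we have
\begin{equation}\label{e:absorb}
(Cq^4)^q\lap1,\qquad \lambda_{q+1}=2^{2q+1}\lambda_q\lap\lambda_q .
\end{equation}
If $0\le A_q\lap\lambda_q^{-s}$ with $s>0$, then $A_q$ is dominated by a
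summable sequence independent of $\nu$.

Let $k_q=(\lambda_q,0)$ for even $q$ and $k_q=(0,\lambda_q)$ for odd $q$, and
put
\[
c_q(x)=\cos(2\pi k_q\cdot x),\qquad m_q=k_{q+1}-k_q,\qquad
b_q=\frac{k_q}{\lambda_q^2}+\frac{k_{q+1}}{\lambda_{q+1}^2},
\]
where $x\in\T^2$. Since $k_q\cdot k_{q+1}=0$,
\begin{equation}\label{e:bm}
b_q\cdot m_q=0,\qquad b_q\cdot k_q=1,\qquad
|b_q|\le2\lambda_q^{-1},\qquad |m_q|\le2\lambda_{q+1}.
\end{equation}

\subsection{Construction of the shears}

Fix a smooth even probability density $\rho$ supported in $[-1,1]$, and let
$g_q$ be the convolution of $\{\cdot\}$ with $q^4\rho(q^4\,\cdot)$. Then $g_q$
is smooth and $1$-periodic, and
\begin{equation}\label{e:g}
\|g_q^{(j)}\|_{L^\infty}\le C_jq^{4j}\quad\text{for }j\ge0,\qquad
g_q(s)=\{s\}\quad\text{if }\dist(s,\Z)\ge q^{-4}.
\end{equation}
Fix also a smooth nondecreasing function $\zeta$ equal to $0$ on $(-\infty,0]$
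and to $1$ on $[1,\infty)$, and let $\zeta_q(t)=\zeta((t-t_q)/\tau_q)$. On
$\R\times\T^2$ define
\[
U_q(t,x)=-\zeta_q'(t)\,g_q(m_q\cdot x)\,b_q,\qquad
\psi_q(t,x)=\cos\Big(2\pi\big(k_q\cdot x+\zeta_q(t)\,g_q(m_q\cdot x)\big)\Big).
\]

\begin{prop}\label{p:shear}
The smooth functions $U_q$ and $\psi_q$ have the following properties.
\begin{enumerate}
\item (Shear flow) $U_q$ vanishes unless $t_q<t<t_q+\tau_q$. Moreover
$\diver U_q=0$ and $U_q\cdot\nabla U_q=0$.
\item (Regularity) $\|\Delta\psi_q\|_{L^\infty}\lap\lambda_q^2$ and, for fixed
$j,\ell\ge0$,
\begin{equation}\label{e:U}
\|\partial_t^\ell\nabla^jU_q\|_{L^\infty}\lap\lambda_q^{(\ell+1)\gamma+j-1}.
\end{equation}
\item (Change of mode) $\partial_t\psi_q+U_q\cdot\nabla\psi_q=0$, and
\[
\psi_q(t_q)=c_q,\qquad \|\psi_q(t_q+\tau_q)-c_{q+1}\|_{L^2}\le3q^{-2}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Property (1) follows from the choice of $\zeta_q$ and from $b_q\cdot m_q=0$.
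Property (2) follows from the chain rule and \eqref{e:absorb}--\eqref{e:g}:
we have $|U_q|\le C\lambda_q^{\gamma-1}$, each time derivative costs a factor
$C\lambda_q^\gamma$, and each space derivative of $U_q$ or $\psi_q$ costs at
most $Cq^4\lambda_{q+1}\lap\lambda_q$.

For (3), let $\phi=k_q\cdot x+\zeta_q(t)g_q(m_q\cdot x)$. By \eqref{e:bm} we
have $b_q\cdot\nabla\phi=1$, so
$U_q\cdot\nabla\phi=-\zeta_q'\,g_q(m_q\cdot x)=-\partial_t\phi$. This gives
the equation, and $\psi_q(t_q)=c_q$ because $\zeta_q(t_q)=0$. By
\eqref{e:identity} and \eqref{e:g}, the functions $\psi_q(t_q+\tau_q)$ and
$c_{q+1}$ agree outside the set where $\dist(m_q\cdot x,\Z)<q^{-4}$. This set
has measure at most $2q^{-4}$, because $x\mapsto m_q\cdot x$ is a measure
preserving map from $\T^2$ to $\R/\Z$. Their $L^2$ distance is therefore at
most $2(2q^{-4})^{1/2}\le3q^{-2}$.
\end{proof}

The error made in step $q$ will be at most
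\[
\delta_q=3q^{-2}+\lambda_q^{\beta-2}\,\tau_q\,\|\Delta\psi_q\|_{L^\infty}.
\]
The last term is $\lap\lambda_q^{\beta-\gamma}$, so $\sum_q\delta_q<\infty$.
We also have $\|U_q\|_{L^\infty}\to0$ and $\tau_q/(t_{q+1}-t_q)\to0$, because
$\beta<\gamma<1$. Hence we can fix $q_0\ge1$ such that
\begin{equation}\label{e:q0}
\sum_{q\ge q_0}\delta_q\le\frac14,\qquad\text{and}\qquad
\|U_q\|_{L^\infty}\le\frac12,\quad t_q+\tau_q\le t_{q+1}
\quad\text{for all }q\ge q_0 .
\end{equation}

\section{Solutions of the forced Navier--Stokes and Euler equations}
\label{s:solutions}

For $\nu\ge0$ define
\begin{equation}\label{e:N}
N(\nu)=\min\{q\ge q_0:\ \nu\ge\lambda_q^{\beta-2}\},\qquad
u_\nu=\sum_{q_0\le q<N(\nu)}U_q ,
\end{equation}
with $N(0)=\infty$. Note that $N(\nu)\to\infty$ as $\nu\to0$. Let
$\vartheta_\nu$ solve the linear problem
\[
L_\nu\vartheta_\nu=0,\qquad \vartheta_\nu(0)=c_{q_0},\qquad
\text{where}\quad L_\nu=\partial_t+u_\nu\cdot\nabla-\nu\Delta .
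\]
Regarding functions on $\T^2$ as functions on $\T^3$ independent of $x_3$, we
set
\[
v_\nu=\begin{pmatrix}u_\nu\\ \vartheta_\nu/2\end{pmatrix},\qquad
F_\nu=\begin{pmatrix}\partial_tu_\nu-\nu\Delta u_\nu\\0\end{pmatrix},\qquad
p_\nu=0,\qquad
\vin=\begin{pmatrix}0\\ c_{q_0}/2\end{pmatrix}.
\]
These fields are divergence-free, and $\vin$ has zero mean. They are smooth
for $t\in[0,1]$ if $\nu>0$, and for $t\in[0,1)$ if $\nu=0$. At most one shear
acts at any time, so $u_\nu\cdot\nabla u_\nu=0$. Hence $v_\nu$ solves
\eqref{NS} for $\nu>0$, and $v_0$ solves \eqref{E}. For $\nu>0$, the
difference $w$ between $v_\nu$ and any other smooth solution satisfies
$\frac{d}{dt}\|w\|_{L^2}^2\le2\|\nabla v_\nu\|_{L^\infty}\|w\|_{L^2}^2$ and
$w(0)=0$, so $v_\nu$ is unique.

For every smooth $f$ and $s\le t$ we have
\begin{equation}\label{e:basic}
\|f(t)\|_{L^p}\le\|f(s)\|_{L^p}+\int_s^t\|L_\nu f(r)\|_{L^p}\,dr,
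\qquad p\in\{2,\infty\}.
\end{equation}
This is the energy estimate for $p=2$ and the maximum principle for
$p=\infty$. In particular $|\vartheta_\nu|\le1$, and so $|v_\nu|\le1$ by
\eqref{e:q0}. We now use it to prove the two facts we need about
$\vartheta_\nu$.

\begin{lemma}[Gradient bound]\label{l:grad}
For $\nu\ge0$ and $q\ge q_0$ we have
$\|\nabla\vartheta_\nu\|_{L^\infty([0,t_{q+1}]\times\T^2)}\lap\lambda_q$.
\end{lemma}

\begin{proof}
Let $G(t)=\|\nabla\vartheta_\nu(t)\|_{L^\infty}
=\sup_{|e|=1}\|e\cdot\nabla\vartheta_\nu(t)\|_{L^\infty}$. By
\eqref{e:basic}, $G$ does not increase on intervals where $u_\nu=0$. On
$[t_j,t_{j+1}]$ with $q_0\le j<N(\nu)$ we have $u_\nu=U_j$. Differentiating
the equation along a constant vector $e$ gives
\[
L_\nu(e\cdot\nabla\vartheta_\nu)
=\zeta_j'(t)\,g_j'(m_j\cdot x)\,(e\cdot m_j)\,(b_j\cdot\nabla\vartheta_\nu).
\]
For $e=b_j$ the right-hand side vanishes, so
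$|b_j\cdot\nabla\vartheta_\nu|\le|b_j|\,G(t_j)$ on this interval. Now take
$|e|=1$ and apply \eqref{e:basic} again. Since $\int|\zeta_j'|=1$, we obtain
\[
G(t)\le\big(1+\|g_j'\|_{L^\infty}|m_j|\,|b_j|\big)\,G(t_j)
\le Cj^4\,\frac{\lambda_{j+1}}{\lambda_j}\,G(t_j)
\qquad\text{for }t\in[t_j,t_{j+1}],
\]
where $C\ge1$ depends only on $\rho$. We multiply these bounds, starting from
$G(0)=2\pi\lambda_{q_0}$. For $t\le t_{q+1}$ this gives
$G(t)\le2\pi(Cq^4)^q\lambda_{q+1}$, which is $\lap\lambda_q$ by
\eqref{e:absorb}.
\end{proof}

\begin{lemma}[Loss of energy]\label{l:diss}
For every $\nu>0$ we have
$\|\vartheta_\nu(1)\|_{L^2}\le\frac12\|c_{q_0}\|_{L^2}$.
\end{lemma}

\begin{proof}
Where $u_\nu=0$, the scalar follows the heat flow. Over a time $s$ this flow
contracts $L^2$ and multiplies $c_q$ by $\exp(-4\pi^2\nu\lambda_q^2s)$. Write
$N=N(\nu)$. We claim that for $q_0\le q\le N$ there is a number
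$a_q\in[0,1]$ such that
\begin{equation}\label{e:induction}
\|\vartheta_\nu(t_q)-a_qc_q\|_{L^2}\le\sum_{q_0\le j<q}\delta_j .
\end{equation}
This holds for $q=q_0$, since $u_\nu=0$ on $[0,t_{q_0}]$. Assume it for some
$q<N$, and note that $\nu<\lambda_q^{\beta-2}$ by \eqref{e:N}. On
$[t_q,t_q+\tau_q]$ we have
$L_\nu(\vartheta_\nu-a_q\psi_q)=a_q\nu\Delta\psi_q$. So \eqref{e:basic} and
Proposition~\ref{p:shear}(3) give
\[
\|\vartheta_\nu(t_q+\tau_q)-a_qc_{q+1}\|_{L^2}
\le\|\vartheta_\nu(t_q)-a_qc_q\|_{L^2}
+\nu\tau_q\|\Delta\psi_q\|_{L^\infty}+3q^{-2}
\le\sum_{q_0\le j\le q}\delta_j .
\]
Applying the heat flow on $[t_q+\tau_q,t_{q+1}]$ proves \eqref{e:induction}
for $q+1$.

Finally, $u_\nu=0$ on $[t_N,1]$, and
$\nu\lambda_N^2(1-t_N)=\nu\lambda_N^{2-\beta}\ge1$ by \eqref{e:N}. Therefore
\eqref{e:induction} and \eqref{e:q0} yield
\[
\|\vartheta_\nu(1)\|_{L^2}\le e^{-4\pi^2}+\frac14<\frac1{2\sqrt2}
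=\frac12\|c_{q_0}\|_{L^2}. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t:A}}\label{s:A}

Choose $\beta$ and $\gamma$ as in \eqref{e:exponents}, and take the solutions
of Section~\ref{s:solutions}. We will use the interpolation inequality
$\|f\|_{C^s}\le C\|f\|_{L^\infty}^{1-s}\|f\|_{C^1}^s$ for $0<s<1$.

\medskip
\noindent{\bf Proof of (i).}
Write $F_\nu=\sum_{q\ge q_0}(f_{q,\nu},0)$, where
$f_{q,\nu}=\partial_tU_q-\nu\Delta U_q$ if $q<N(\nu)$ and $f_{q,\nu}=0$
otherwise. In the first case $\nu<\lambda_q^{\beta-2}\le\lambda_q^{\gamma-2}$.
Hence \eqref{e:U} gives, for all $\nu\ge0$,
\begin{equation}\label{e:f}
\|f_{q,\nu}\|_{L^\infty}\lap\lambda_q^{2\gamma-1},\qquad
\|\nabla_{t,x}f_{q,\nu}\|_{L^\infty}\lap\lambda_q^{2\gamma}.
\end{equation}
The time support of $f_{q,\nu}$ has length at most $\lambda_q^{-\gamma}$, and
$\gamma/(1+\sigma)\ge\gamma-\sigma$. By interpolation,
\[
\|f_{q,\nu}\|_{L^{1+\sigma}_tC^\sigma_x}
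\lap\lambda_q^{-\gamma/(1+\sigma)}\lambda_q^{2\gamma-1+\sigma}
\le\lambda_q^{\gamma-1+2\sigma}.
\]
The last exponent is negative, so the series has a summable majorant
independent of $\nu$. This proves the uniform bound. For each fixed $q$ we
have $f_{q,\nu}\to f_{q,0}$ smoothly as $\nu\to0$, because $N(\nu)\to\infty$.
Dominated convergence for series then gives $F_\nu\to F_0$.

\medskip
\noindent{\bf Proof of (ii).}
We already know that $|v_\nu|\le1$. On $[0,t_{q_0}]$ we have
$|\nabla v_\nu|\le\pi\lambda_{q_0}$. On $[t_q,t_{q+1}]$ with $q\ge q_0$,
Lemma~\ref{l:grad} and \eqref{e:U} give $\|v_\nu(t)\|_{C^1}\lap\lambda_q$.
This interval is shorter than $\lambda_q^{-\beta}$, so by interpolation
\[
\int_{t_q}^{t_{q+1}}\|v_\nu(t)\|_{C^\alpha}^3\,dt\lap\lambda_q^{3\alpha-\beta}.
\]
Since $3\alpha<\beta$, the sum over $q$ is bounded uniformly in $\nu\ge0$.

\medskip
\noindent{\bf Proof of (iii).}
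By the energy identity for $\vartheta_\nu$ and Lemma~\ref{l:diss},
\[
2\nu\int_0^1\|\nabla v_\nu\|_{L^2}^2\,dt
\ge\frac{\nu}{2}\int_0^1\|\nabla\vartheta_\nu\|_{L^2}^2\,dt
=\frac14\Big(\|c_{q_0}\|_{L^2}^2-\|\vartheta_\nu(1)\|_{L^2}^2\Big)
\ge\frac34\|\vin\|_{L^2}^2 .
\]

\medskip
\noindent{\bf Proof of (iv).}
Fix $t<1$. For small $\nu$ we have $u_\nu=u_0$ on $[0,t]$, and hence
$L_\nu(\vartheta_\nu-\vartheta_0)=\nu\Delta\vartheta_0$ there. Since
$\vartheta_0$ is smooth on $[0,t]\times\T^2$, \eqref{e:basic} shows that
$\|v_\nu(t)-v_0(t)\|_{L^2}\to0$ as $\nu\to0$. As $|v_\nu|\le1$, dominated
convergence in $t$ completes the proof. \qed

\section{Proof of Theorem~\ref{t:B}}\label{s:B}

For (a), choose $\alpha'<\beta<\gamma<1$ and $0<\sigma<(1-\gamma)/2$. For (b),
choose $0<\beta<\gamma<(1-\alpha')/2$. As in \cite{DEIJ,CCS,BCCDS}, we reflect
the flow in time: for $q\ge q_0$ we replace $U_q(t)$ by $U_q(t)-U_q(2-t)$.
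This changes nothing on $[0,1]$, and for $\nu>0$ the formulas of
Section~\ref{s:solutions} now define unique smooth solutions on $[0,2]$ with
$|v_\nu|\le1$. We extend $\vartheta_0$ by
$\vartheta_0(t)=\vartheta_0(2-t)$.

Along one sequence of viscosities we stop the cascade early. For $n>q_0$ let
$\theta^n$ be the smooth solution on $[0,2]$ of the transport equation with
velocity $\sum_{q_0\le q<n}U_q$ and datum $c_{q_0}$. This velocity is odd
about $t=1$. Hence $\theta^n$ is even about $t=1$, and $\theta^n=\vartheta_0$
for $t\notin[t_n,2-t_n]$. Choose a strictly decreasing sequence $\nu_n>0$
with
\begin{equation}\label{e:nun}
\nu_n<\lambda_n^{\beta-2},\qquad
\nu_n\int_0^2\|\Delta\theta^n\|_{L^2}\,dt\le\frac1n .
\end{equation}
Redefine $N(\nu_n)=n$, and change $v_{\nu_n}$ and $F_{\nu_n}$ accordingly.

\medskip
\noindent{\bf Convergence of the forces.}
It is still true that $\nu<\lambda_q^{\beta-2}$ for $q_0\le q<N(\nu)$, and
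that $N(\nu)\to\infty$ as $\nu\to0$. The proof of (i) in Section~\ref{s:A}
used nothing else about $N$, so it gives the claim on the forces in case (a).
In case (b), interpolating \eqref{e:f} in space and time gives
$\|f_{q,\nu}\|_{C^{\alpha'}([0,2]\times\T^2)}\lap\lambda_q^{2\gamma-1+\alpha'}$.
The exponent is negative, and we conclude in the same way.

\medskip
\noindent{\bf Limit points are admissible solutions.}
For $\nu\le1$ the derivatives $\partial_t\vartheta_\nu$ are bounded in
$L^\infty_tH^{-2}_x$. So every sequence $\nu\to0$ has a subsequence along
which $\vartheta_\nu$ converges to some $\vartheta$, both weakly$^*$ in
$L^\infty$ and weakly in $L^2(\T^2)$ at every time. Moreover $u_\nu\to u_0$
uniformly. The nonlinear term in \eqref{NS} equals
$(0,\frac12\diver(u_\nu\vartheta_\nu))$, so it passes to the limit, and
$v=(u_0,\vartheta/2)$ solves \eqref{E}. Since
$F_0=(\partial_tu_0,0)\in L^1_tL^\infty_x$ and $u_0(0)=0$, we have
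$2\int_0^t\!\int F_0\cdot v=\|u_0(t)\|_{L^2}^2$. Therefore
\[
\mathcal E_v(t)=\tfrac14\|\vartheta(t)\|_{L^2}^2
\le\tfrac14\|c_{q_0}\|_{L^2}^2=\|\vin\|_{L^2}^2
\qquad\text{for all }t\in[0,2].
\]

\medskip
\noindent{\bf The two limits.}
Along a sequence that avoids the $\nu_n$, Lemma~\ref{l:diss} and
\eqref{e:basic} give $\|\vartheta(t)\|_{L^2}\le\frac12\|c_{q_0}\|_{L^2}$ for
$t\ge1$. Any such limit point can be taken as $v^{\rm ds}$.

Along $\nu_n$, \eqref{e:basic} and \eqref{e:nun} give
$\sup_t\|\vartheta_{\nu_n}(t)-\theta^n(t)\|_{L^2}\le1/n$. The limit is
therefore $v^{\rm cs}=(u_0,\vartheta_0/2)$. It satisfies the energy balance
because $\|\vartheta_0(t)\|_{L^2}=\|c_{q_0}\|_{L^2}$ for $t\ne1$. Finally, as
in the proof of (ii) in Section~\ref{s:A}, the integral of
$\|v^{\rm cs}(t)\|_{C^{\alpha'}}$ over $[t_q,t_{q+1}]$ and over its mirror
image is $\lap\lambda_q^{\alpha'-\beta}$. In case (a) this is summable, so
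$v^{\rm cs}\in L^1_tC^{\alpha'}_x$. \qed

\end{document}
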